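\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,square]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\p}{\partial}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
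\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\renewcommand{\Re}{\operatorname{Re}}

\title[Branching Representation for Nonlinear Dirac Equations]
{A short proof of the probabilistic representation for nonlinear Dirac equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fouque, Ichiba and Lam showed that a cubic Dirac equation in $1+1$ dimensions has a unique classical solution up to an explicit time, and that this solution is the mean of a multiplicative functional of a branching telegraph process. We give a short proof of their theorem, both for the Soler model and for general cubic nonlinearities with variable coefficients. The functional is treated as a random function of the starting point and measured in the submultiplicative norm $\norm{f}_\infty+\eps\norm{\p_xf}_\infty$. One induction bounds its expected norm by the solution of a Bernoulli equation. For small $\eps$, this bound gives integrability and differentiability together, with no loss in the time interval. No stochastic calculus is used. The argument also represents mild solutions when the data are only Lipschitz or bounded and measurable.
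\end{abstract}

\maketitle

\section{Introduction and Literature Review}\label{sec:intro}

In one space dimension, the equation of \citet{Dirac1928} describes two amplitudes which travel in opposite directions and are coupled by the mass. Its solutions can be written as sums over paths that reverse direction \citep{FeynmanHibbs1965}; see \citep{GJKS1984} for the link with the telegraph process and \citep{Ichinose1984} for the construction of a path measure. Models with self-interaction, such as that of \citet{Soler1970}, contain cubic terms, and for these the paths have to branch.

\citet{FIL2026} recently constructed the appropriate process, the \emph{Dirac branching system}. Their main theorem concerns bounded data and coefficients with bounded derivatives. It states that the cubic equation has exactly one classical solution up to an explicit time $t^*$, and that this solution is the expectation of a multiplicative functional of the process. Their proof develops an It\^o formula and a martingale criterion for a measure-valued piecewise deterministic Markov process. Integrability is obtained from the joint law of the number and the times of the branchings. Further arguments then treat the space derivative of each factor of the functional, the semigroup property and the generator. Uniqueness comes from a time-dependent It\^o formula followed by a continuation argument.

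An older way to handle branching representations is to condition on the first branching, as in \citep{McKean1975} and \citep{LeJanSznitman1997}. It was applied to the wave equation in \citep{BM2010}, and a comparison equation was used to control integrability in \citep{BRT2007}. The argument closest to ours is that of \citet[Theorem 3.2]{HT21}, who truncate the tree and compare with a scalar differential equation. Their theorem concerns a different estimator and produces bounded continuous solutions, so it does not supply the differentiability needed here. For wave equations, \citet{CP2026} pass from mild to classical solutions by additional domination arguments for smoother data.

The present note proves the theorem of \citep{FIL2026} from a single estimate. Let $W_t(\bx)$ be the functional when the first particle starts from $\bx$. The genealogy does not depend on $\bx$, so one tree defines the whole function $W_t$. We apply the comparison argument to this function in the norm $\norm{f}_\eps=\norm{f}_\infty+\eps\norm{\p_xf}_\infty$ and obtain
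\[
\E\norm{W_t}_\eps\le v_\eps(t),\qquad\text{where } v_\eps'=C_\eps v_\eps+A_\eps v_\eps^3 .
\]
The time $t^*$ is the lifespan of $v_0$. Hence for each $t<t^*$ the bound is finite for some $\eps>0$, and it dominates both $W_t$ and $\p_xW_t$. What is left is integration along characteristics and a Gronwall iteration.

The process, the functional and the statements of Theorems \ref{thm:soler} and \ref{thm:general} and Corollary \ref{cor:sharp} are due to \citet{FIL2026}. The first-branching decomposition and the comparison are taken from the works above, and a small weight on the derivative is a familiar way to renorm an algebra of differentiable functions. Our contribution is to combine them so that regularity needs no estimate of its own. We use no result of the papers cited so far. Apart from elementary probability and integration theory, we quote only Rademacher's theorem.

Section \ref{sec:prelim} contains the deterministic preliminaries. Section \ref{sec:soler} proves the estimate and the representation for the Soler model. Section \ref{sec:general} covers general cubic equations and rough data, and Section \ref{sec:conclusion} concludes. Appendix \ref{app:char} gives the details of the integration along characteristics.

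\section{Preliminaries for cubic transport systems}\label{sec:prelim}

Two different branching rules appear in \citep{FIL2026}, one for the Soler model and one for the general equation. We choose a notation that includes both, so that each step is proved once.

\subsection{Notations and definitions}

Let $\X:=\R\times\{\pm1\}^2$. A point $\bx=(x,z,\theta)$ has \emph{position} $x$ and \emph{label} $(z,\theta)$, and moves under the flow
\[
\phi_t(x,z,\theta):=(x-zt,z,\theta),\qquad t\in\R .
\]
We write $\norm{\cdot}_\infty$ for the supremum norm. A complex function on $\X$, or on $\R\times\{\pm1\}$, belongs to $C_b^1$ if it is bounded and everywhere differentiable in $x$ with bounded derivative. The derivative need not be continuous.

A \emph{branching rule} consists of a finite set $J$ of marks and, for each $e\in J$, a number $n_e\in\{1,3\}$ and maps $\pi_{e,1},\dots,\pi_{e,n_e}:\X\to\X$. Each map keeps the position and assigns a new label which depends only on the old label. Given functions $q$, $a_e$ ($e\in J$) and $h$ in $C_b^1$, we put
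\[
Q[f]:=\sum_{e\in J}a_e\prod_{j=1}^{n_e}f\circ\pi_{e,j},\qquad F[f]:=qf+Q[f],
\]
and consider the following problem for $u(t)=u(t,\cdot):\X\to\C$:
\begin{equation}\label{eq:system}
\p_tu=-z\p_xu+F[u(t)],\qquad u(0)=h .
\end{equation}
Transport and the potential $q$ are described by the operators
\[
S_tf(\bx):=\exp\Big(\int_0^tq(\phi_r\bx)\,dr\Big)f(\phi_t\bx),\qquad t\ge0 .
\]

\begin{definition}\label{def:solution}
Let $T\in(0,\infty]$. A \emph{classical solution} on $[0,T)$ is a function which is everywhere differentiable in $t$ and in $x$, satisfies \eqref{eq:system}, and obeys
\begin{equation}\label{eq:localbound}
\sup_{s\le t}\big(\norm{u(s)}_\infty+\norm{\p_xu(s)}_\infty\big)<\infty\qquad\text{for all }t<T .
\end{equation}
A \emph{mild solution} on $[0,T)$ is a Borel function, bounded on $[0,t]\times\X$ for all $t<T$, which satisfies pointwise
\begin{equation}\label{eq:mild}
u(t)=S_th+\int_0^tS_sQ[u(t-s)]\,ds .
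\end{equation}
\end{definition}

This notion of classical solution is the one in \citep{FIL2026}. We use it for equations on $\R\times\{\pm1\}$ as well.

\begin{lemma}\label{lem:mild}\leavevmode
\begin{enumerate}
\item Suppose that $u(t)\in C_b^1$ for $t<T$ and that \eqref{eq:localbound} holds. Then $u$ is a classical solution if and only if it is a mild solution.
\item There is at most one mild solution on $[0,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the method of characteristics; see Appendix \ref{app:char}. For (2), fix $t<T$ and let $u,\tilde u$ be mild solutions bounded by $R$ on $[0,t]\times\X$. In the supremum norm, $Q$ is Lipschitz on bounded sets and the operators $S_s$, $s\le t$, are uniformly bounded. By \eqref{eq:mild} and induction on $n$, there is therefore a constant $L$ with $\norm{u(s)-\tilde u(s)}_\infty\le 2R(Ls)^n/n!$ for all $s\le t$ and all $n$. Let $n\to\infty$.
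\end{proof}

\subsection{A weighted norm and a scalar majorant}

For $\eps\ge0$ set
\[
\norm{f}_\eps:=\norm{f}_\infty+\eps\norm{\p_xf}_\infty,\qquad
c_\eps:=\sup_\X\Re q+\eps\norm{\p_xq}_\infty .
\]

\begin{lemma}\label{lem:norm}
If $f,\tilde f\in C_b^1$, then $f\tilde f$, $f\circ\pi_{e,j}$ and $S_tf$ belong to $C_b^1$, and
\[
\norm{f\tilde f}_\eps\le\norm{f}_\eps\norm{\tilde f}_\eps,\qquad
\norm{f\circ\pi_{e,j}}_\eps\le\norm{f}_\eps,\qquad
\norm{S_tf}_\eps\le\ee^{c_\eps t}\norm{f}_\eps .
\]
\end{lemma}

\begin{proof}
The first bound is the product rule, and the second holds because $\pi_{e,j}$ acts only on labels. For the third, bounded convergence lets us differentiate $\int_0^tq(\phi_r\bx)\,dr$ under the integral. The exponential factor in $S_tf$ thus has norm at most $\ee^{t\sup\Re q}(1+\eps t\norm{\p_xq}_\infty)\le\ee^{c_\eps t}$, while $\norm{f\circ\phi_t}_\eps=\norm{f}_\eps$.
\end{proof}

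Next we introduce the constants
\[
A_\eps:=\sum_{e:\,n_e=3}\norm{a_e}_\eps,\qquad B_\eps:=\norm{h}_\eps,\qquad
C_\eps:=c_\eps+\sum_{e:\,n_e=1}\norm{a_e}_\eps,
\]
and the functions
\[
D_\eps(t):=2A_\eps B_\eps^2\int_0^t\ee^{2C_\eps s}\,ds,\qquad
v_\eps(t):=\frac{B_\eps\,\ee^{C_\eps t}}{\sqrt{1-D_\eps(t)}} .
\]
The latter is defined as long as $D_\eps(t)<1$. Differentiation gives $v_\eps'=C_\eps v_\eps+A_\eps v_\eps^3$ with $v_\eps(0)=B_\eps$, or equivalently
\begin{equation}\label{eq:majorant}
v_\eps(t)=\ee^{c_\eps t}B_\eps+\int_0^t\ee^{c_\eps s}\sum_{e\in J}\norm{a_e}_\eps\,v_\eps(t-s)^{n_e}\,ds .
\end{equation}
Writing $A,B,C$ for $A_0,B_0,C_0$, we define
\begin{equation}\label{eq:tstar}
t^*:=\sup\{t\ge0:D_0(t)<1\}=
\begin{cases}
\infty, & AB^2=0\text{ or }C\le-AB^2,\\[2pt]
\dfrac1{2AB^2}, & C=0<AB^2,\\[8pt]
\dfrac1{2C}\log\Big(1+\dfrac{C}{AB^2}\Big), & \text{otherwise.}
\end{cases}
\end{equation}
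No derivative of the data enters $t^*$. However, $D_\eps(t)$ is continuous in $\eps$, so
\begin{equation}\label{eq:slack}
\text{for every $t<t^*$ there is $\eps>0$ with $D_\eps(t)<1$.}
\end{equation}

\section{Probabilistic representation for the Soler model}\label{sec:soler}

The branching rule remains arbitrary in Sections \ref{sub:process} and \ref{sub:estimate}. We specialize it in Section \ref{sub:soler}.

\subsection{The Dirac branching system}\label{sub:process}

Fix $\lambda>0$ and a probability mass function $p$ on $J$. To the vertices of the infinite ternary tree attach lifetimes, exponential with rate $\lambda$, and marks with law $p$, all independent. The particle at the root starts from $\bx\in\X$. Every particle follows $\phi$ during its lifetime. If it has mark $e$ and dies in the state $\by$, its first $n_e$ children are born in the states $\pi_{e,1}\by,\dots,\pi_{e,n_e}\by$. Let $\mu_t$ be the sum of the unit masses at the particles alive at time $t$, and let $\abs{\mu_t}$ be their number. Let $\tau_1<\tau_2<\cdots$ be the times of death, and let $\bx_n$ and $e_n$ be the state and the mark of the particle dying at $\tau_n$.

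Exponential lifetimes have no memory. Given the history up to an event, the next event therefore occurs at rate $\lambda\abs{\mu_t}$, affects a uniformly chosen particle, and carries an independent mark with law $p$. This is the transition rule by which the process and its marks are defined in \citep[Section 3.1]{FIL2026}, so the two constructions have the same law. After $k$ events there are at most $2k+1$ particles, whence
\[
\E\,\ee^{-\tau_n}\le\prod_{k=0}^{n-1}\Big(1+\frac1{\lambda(2k+1)}\Big)^{-1}\longrightarrow0 .
\]
Thus $N_t:=\#\{n:\tau_n\le t\}$ is finite for all $t$ outside a null event, which we discard.

For potentials $\fu:\X\to\C$ and $\fm:J\times\X\to\C$, the multiplicative functionals are
\[
E_t:=\exp\Big(\int_0^t\sum_{\by\in\mu_s}\fu(\by)\,ds\Big),\quad
M_t:=\prod_{\tau_n\le t}\fm(e_n,\bx_n),\quad
G_h(\mu_t):=\prod_{\by\in\mu_t}h(\by),
\]
where particles are counted with multiplicity. They are matched to \eqref{eq:system} by the following condition, which is in force from now on.

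\begin{assumption}\label{ass:match}
We have $\fu=\lambda+q$, and $\lambda p(e)\,\fm(e,\cdot)=a_e$ for every $e\in J$.
\end{assumption}

A mark with $p(e)=0$ is never drawn and has $a_e\equiv0$. We remove such marks from $J$; this changes neither the equation, nor the process, nor $t^*$.

\subsection{The estimator as a random function}\label{sub:estimate}

We use the same lifetimes and marks for all starting points, and set
\[
W_t(\bx):=E_tM_tG_h(\mu_t)\qquad\text{for the system with }\mu_0=\delta_\bx .
\]
Let $(W^{(j)},N^{(j)})$, $j=1,2,3$, be built in the same way from the subtree of the $j$th child of the root. These are independent copies of $(W,N)$, independent of $(\tau_1,e_1)$. Separating the factors which belong to the root gives an identity between functions on $\X$:
\begin{equation}\label{eq:recursion}
W_t=\I_{\{\tau_1>t\}}\,\ee^{\lambda t}S_th
+\I_{\{\tau_1\le t\}}\,\frac{\ee^{\lambda\tau_1}}{\lambda p(e_1)}\,
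S_{\tau_1}\Big[a_{e_1}\prod_{j=1}^{n_{e_1}}W^{(j)}_{t-\tau_1}\circ\pi_{e_1,j}\Big].
\end{equation}
The two scalar prefactors cancel whenever we take expectations, because
\begin{equation}\label{eq:law}
\mathbb{P}(\tau_1>t)=\ee^{-\lambda t},\qquad
\mathbb{P}(\tau_1\in ds,\ e_1=e)=\lambda p(e)\,\ee^{-\lambda s}\,ds .
\end{equation}
By \eqref{eq:recursion}, Lemma \ref{lem:norm} and induction on $N_t$, every realization of $W_t$ lies in $C_b^1$. Its norm $\norm{W_t}_\eps$ is jointly measurable in $t$ and the tree, since it is determined by countably many values and difference quotients.

\begin{proposition}\label{prop:estimate}
If $\eps\ge0$ and $D_\eps(t)<1$, then $\E\norm{W_r}_\eps\le v_\eps(r)$ for all $r\le t$.
\end{proposition}

\begin{proof}
Let $w_n(r):=\E\big[\norm{W_r}_\eps\I_{\{N_r<n\}}\big]$. If $\tau_1\le r$ and $N_r<n+1$, then $N^{(j)}_{r-\tau_1}<n$ for each $j\le n_{e_1}$. Take norms in \eqref{eq:recursion} with Lemma \ref{lem:norm}, and then expectations with \eqref{eq:law} and independence. The result is
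\[
w_{n+1}(r)\le\ee^{c_\eps r}B_\eps+\int_0^r\ee^{c_\eps s}\sum_{e\in J}\norm{a_e}_\eps\,w_n(r-s)^{n_e}\,ds .
\]
Since $w_0=0$, comparison with \eqref{eq:majorant} shows by induction that $w_n\le v_\eps$ on $[0,t]$. Monotone convergence as $n\to\infty$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:representation}
The variable $W_t(\bx)$ is integrable for $t<t^*$. For $0<T\le t^*$, the function $u(t,\bx):=\E W_t(\bx)$ is the unique classical solution of \eqref{eq:system} on $[0,T)$.
\end{proposition}

\begin{proof}
Fix $t<t^*$ and take $\eps>0$ from \eqref{eq:slack}. For $r\le t$, the values of $W_r$ are bounded by $\norm{W_r}_\eps$, and its difference quotients in $x$ by $\norm{W_r}_\eps/\eps$. These bounds are integrable by Proposition \ref{prop:estimate}. Dominated convergence gives $u(r)\in C_b^1$ with $\norm{u(r)}_\eps\le v_\eps(r)$. As $v_\eps$ is continuous on $[0,t]$, this proves \eqref{eq:localbound}.

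Now evaluate \eqref{eq:recursion} at $\bx$ and take expectations. By Fubini's theorem, independence and \eqref{eq:law}, we obtain exactly \eqref{eq:mild}. Lemma \ref{lem:mild} shows that $u$ is a classical solution and that there is no other.
\end{proof}

\subsection{Application to the Soler model}\label{sub:soler}

\subsubsection{Complex conjugation}
The variable $\theta$ records conjugation. For a function $g$ on $\R\times\{\pm1\}$, define its lift $\bg$ to $\X$ by $\bg(x,z,1):=g(x,z)$ and $\bg(x,z,-1):=\overline{g(x,z)}$. Lifts are precisely the fixed points of the involution
\[
f^\dagger(x,z,\theta):=\overline{f(x,z,-\theta)} .
\]

\begin{lemma}\label{lem:conjugation}
Suppose that $h=\bg$ with $g\in C_b^1$, and that $F[f^\dagger]=F[f]^\dagger$ for all $f$. For $0<T\le t^*$, the function $\psi(t,x,z):=\E W_t(x,z,1)$ is the unique classical solution on $[0,T)$ of
\begin{equation}\label{eq:unlifted}
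\p_t\psi=-z\p_x\psi+F[\bpsi(t)](x,z,1),\qquad\psi(0)=g .
\end{equation}
\end{lemma}

\begin{proof}
If $u$ is the solution in Proposition \ref{prop:representation}, then $u^\dagger$ solves the same problem. Hence $u=u^\dagger=\bpsi$, and \eqref{eq:unlifted} is the part $\theta=1$ of \eqref{eq:system}. Conversely, the lift of any classical solution of \eqref{eq:unlifted} solves \eqref{eq:system}, because for a lift the equation at $\theta=-1$ is the conjugate of the equation at $\theta=1$. That lift therefore equals $u$.
\end{proof}

\subsubsection{The representation theorem}
The Soler model with mass $m>0$ is
\begin{equation}\label{eq:soler}
\begin{split}
\p_t\psi(t,x,z)&=-z\p_x\psi(t,x,z)+i\big(\mathcal N(t,x)-m\big)\psi(t,x,-z),\qquad\psi(0)=g,\\
\mathcal N(t,x)&=\psi(t,x,1)\overline{\psi(t,x,-1)}+\psi(t,x,-1)\overline{\psi(t,x,1)} .
\end{split}
\end{equation}
Following \citep[Section 3]{FIL2026}, we take $q=0$, $h=\bg$ and the rule
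\[
\begin{array}{c|l|c}
e&\text{labels of the children}&a_e\\ \hline
\mathsf f&(-z,\theta)&-im\theta\\
\mathsf b_1&(-z,\theta),\ (1,1),\ (-1,-1)&i\theta\\
\mathsf b_2&(-z,\theta),\ (-1,1),\ (1,-1)&i\theta
\end{array}
\]
so that
\begin{equation}\label{eq:solerF}
F[f](x,z,\theta)=i\theta\Big(\sum_{\zeta=\pm1}f(x,\zeta,1)f(x,-\zeta,-1)-m\Big)f(x,-z,\theta).
\end{equation}
With this choice, \eqref{eq:system} is the lifted Soler system of that paper. The next statement is the main theorem of \citep[Section 3.4]{FIL2026}.

\begin{theorem}\label{thm:soler}
Let $g\in C_b^1$, and let $\lambda,p,\fu,\fm$ satisfy Assumption \ref{ass:match} for the rule above. Suppose that
\[
0<T\le t^*=\frac1{2m}\log\Big(1+\frac{m}{2\norm{g}_\infty^2}\Big),
\]
where $t^*=\infty$ if $g=0$. Then the lifted Soler system has a unique classical solution on $[0,T)$, given by the absolutely convergent expectation
\[
u(t,\bx)=\E\big[E_tM_tG_{\bg}(\mu_t)\mid\mu_0=\delta_\bx\big].
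\]
Moreover, $\psi(t,x,z)=u(t,x,z,1)$ is the unique classical solution of \eqref{eq:soler} on $[0,T)$.
\end{theorem}

\begin{proof}
Here $A=2$, $B=\norm{g}_\infty$ and $C=m$, so \eqref{eq:tstar} gives the stated $t^*$. Proposition \ref{prop:representation} proves the first assertion. Replacing $f$ by $f^\dagger$ conjugates the sum in \eqref{eq:solerF}, and $(i\theta)^\dagger=i\theta$. Thus $F[f^\dagger]=F[f]^\dagger$. Since \eqref{eq:unlifted} is now \eqref{eq:soler}, Lemma \ref{lem:conjugation} proves the second assertion.
\end{proof}

The sharpness of $t^*$ for constant data can be read off in the same way.

\begin{corollary}\label{cor:sharp}
In Theorem \ref{thm:soler}, let $g\equiv B>0$. Then $\E\abs{W_t(\bx)}=\infty$ for all $t\ge t^*$.
\end{corollary}

\begin{proof}
The modulus $\abs{W_t}$ is the estimator for the coefficients $\abs{a_e}$ and the datum $B$. That problem has the spatially constant solution $v_0$. By Proposition \ref{prop:representation}, $\E\abs{W_t(\bx)}=v_0(t)$ whenever $D_0(t)<1$. For $t\ge t^*$, let $B'\in(0,B]$ be the constant datum for which $D_0(t)=1$. As the datum increases to $B'$, the value $v_0(t)$ tends to infinity. The claim follows because $\abs{W_t}$ increases with the datum.
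\end{proof}

\section{Extension to general cubic equations and rough data}\label{sec:general}

\subsection{Cubic nonlinearity with variable coefficients}

Let $\bk=(k_{\sigma,\rho})_{\sigma,\rho=\pm1}$ range over the quadruples of non-negative integers with sum $3$. For coefficients $\alpha_1,\alpha_{-1},\alpha_\bk$ depending on $(x,z)$, consider
\begin{equation}\label{eq:general}
\begin{split}
\p_t\psi(z)={}&-z\p_x\psi(z)+\alpha_1\psi(z)+\alpha_{-1}\psi(-z)\\
&+\sum_{\bk}\alpha_\bk\,\psi(z)^{k_{1,1}}\,\psi(-z)^{k_{1,-1}}\,
\overline{\psi(z)}^{\,k_{-1,1}}\,\overline{\psi(-z)}^{\,k_{-1,-1}}
\end{split}
\end{equation}
with initial condition $g$, where $\psi(\pm z)$ stands for $\psi(t,x,\pm z)$. The rule of \citep[Section 4.2]{FIL2026} has marks $\mathsf f$ and $\mathsf b_\bk$. The mark $\mathsf f$ gives one child with label $(-z,\theta)$. The mark $\mathsf b_\bk$ gives $k_{\sigma,\rho}$ children with label $(\rho z,\sigma\theta)$ for each pair $(\sigma,\rho)$. The coefficients and the datum are the lifts
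\[
q=\balpha_1,\qquad a_{\mathsf f}=\balpha_{-1},\qquad a_{\mathsf b_\bk}=\balpha_\bk,\qquad h=\bg .
\]
We obtain the general representation theorem of that paper.

\begin{theorem}\label{thm:general}
Let $g,\alpha_{\pm1},\alpha_\bk\in C_b^1$, and let $\lambda,p,\fu,\fm$ satisfy Assumption \ref{ass:match} for this rule. Define $t^*$ by \eqref{eq:tstar} with
\[
A=\sum_\bk\norm{\alpha_\bk}_\infty,\qquad B=\norm{g}_\infty,\qquad
C=\sup\Re\alpha_1+\norm{\alpha_{-1}}_\infty .
\]
For $0<T\le t^*$, equation \eqref{eq:general} has a unique classical solution on $[0,T)$, given by the absolutely convergent expectation
\[
\psi(t,x,z)=\E\big[E_tM_tG_{\bg}(\mu_t)\mid\mu_0=\delta_{(x,z,1)}\big].
\]
In particular, the solution and its representation are global if $C\le-AB^2$.
\end{theorem}

\begin{proof}
Lifting preserves moduli and real parts, so $A,B,C$ are the constants of Section \ref{sec:prelim}. All coefficients are fixed by $\dagger$, and every $\pi_{e,j}$ commutes with $\theta\mapsto-\theta$. Hence $F[f^\dagger]=F[f]^\dagger$. Equation \eqref{eq:unlifted} is now \eqref{eq:general}, and Lemma \ref{lem:conjugation} applies.
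\end{proof}

\subsection{Lipschitz and bounded measurable data}

Weakening the $C_b^1$ hypothesis is proposed as a problem in \citep[Section 6.2]{FIL2026}. Free transport shows that one cannot then expect classical solutions, but the representation persists.

\begin{proposition}\label{prop:rough}
For any branching rule, let $q$, $a_e$ and $h$ be bounded Borel functions. Then $u(t,\bx)=\E W_t(\bx)$ is the unique mild solution of \eqref{eq:system} on $[0,t^*)$. If these functions are also Lipschitz in $x$, then $u$ is Lipschitz on $[0,t]\times\X$ for every $t<t^*$ and satisfies \eqref{eq:system} almost everywhere.
\end{proposition}

\begin{proof}
Take moduli instead of norms in \eqref{eq:recursion}. The induction in Proposition \ref{prop:estimate} then gives $\E[\abs{W_r(\bx)}\I_{\{N_r<n\}}]\le v_0(r)$ for all $\bx$, all $n$ and all $r<t^*$. So $\E\abs{W_r(\bx)}\le v_0(r)$, and the expectation of \eqref{eq:recursion} is again \eqref{eq:mild}. The proof of Lemma \ref{lem:mild}(2) used only the boundedness of the coefficients.

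For Lipschitz data, read $\norm{\p_xf}_\infty$ as the Lipschitz constant of $f$ in $x$. The inequalities of Lemma \ref{lem:norm} remain true, and with them Proposition \ref{prop:estimate}. By \eqref{eq:slack}, $u$ is Lipschitz in $x$, uniformly on $[0,t]$. By \eqref{eq:char} below it is Lipschitz along characteristics, hence jointly Lipschitz, and it satisfies \eqref{eq:system} wherever it is differentiable. Rademacher's theorem completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Summary}
Both representation theorems of \citep{FIL2026} come from using the identity \eqref{eq:recursion} twice. Its expected norm gives a scalar inequality, which yields integrability, regularity and the formula for $t^*$. Its expected value gives the equation. The parameters $\lambda$ and $p$ cancel on both occasions, which explains why neither the solution nor $t^*$ depends on them.

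\subsection{Outlook}
The estimate uses only the three inequalities of Lemma \ref{lem:norm}, so it could be tried with other submultiplicative norms, such as H\"older norms. It ignores cancellation between the complex weights. It therefore has no bearing on the global a priori bound for the Soler model, on which the time-marching results of \citep[Section 5]{FIL2026} rest.

\appendix

\section{Proof of Lemma \ref{lem:mild}(1)}\label{app:char}

For $\by\in\X$ write $\by_t:=\phi_{-t}\by$. Evaluated at $\by_t$, equation \eqref{eq:mild} reads
\[
u(t,\by_t)=\ee^{\int_0^tq(\by_r)dr}h(\by)+\int_0^t\ee^{\int_s^tq(\by_r)dr}\,Q[u(s)](\by_s)\,ds .
\]
This is the variation of constants formula for a scalar linear equation. For Borel functions bounded on bounded time intervals, \eqref{eq:mild} is thus equivalent to
\begin{equation}\label{eq:char}
u(t,\by_t)=h(\by)+\int_0^tF[u(s)](\by_s)\,ds\qquad\text{for all }t<T,\ \by\in\X .
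\end{equation}

Suppose that \eqref{eq:char} and \eqref{eq:localbound} hold. Locally in time, $u$ is uniformly Lipschitz along characteristics and in $x$, so $u$ and $F[u]$ are continuous. Fix a label and omit it from the notation. Apply \eqref{eq:char} at the times $t$ and $t+\delta$ to the characteristic through $(t+\delta,x+\eta)$, where $\delta$ and $\eta$ have either sign. We get
\begin{align*}
u(t+\delta,x+\eta)&=u(t,x+\eta-z\delta)+\int_t^{t+\delta}F[u(s)](\by_s)\,ds\\
&=u(t,x)+(\eta-z\delta)\,\p_xu(t,x)+\delta\,F[u(t)](x)+o(\abs{\delta}+\abs{\eta}).
\end{align*}
Hence $u$ is differentiable at every point and satisfies \eqref{eq:system}.

Conversely, let $u$ be a classical solution. By \eqref{eq:localbound} and the equation, both partial derivatives are bounded on $[0,t]\times\X$ for $t<T$, so $u$ is Lipschitz there. Rademacher's theorem states that a locally Lipschitz function on an open subset of $\R^2$ is differentiable almost everywhere \citep[Section 3.1]{EG1992}. At such points the chain rule gives $\frac{d}{ds}u(s,\by_s)=F[u(s)](\by_s)$. By Fubini's theorem, for almost every $\by$ this holds for almost every $s$. The function $s\mapsto u(s,\by_s)$ is Lipschitz, so integration gives \eqref{eq:char} for these $\by$. Both sides of \eqref{eq:char} are continuous in $\by$, so it holds for all $\by$. \qed

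\end{document}
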